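# A short proof of the classification of character sheaves for classical symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Vilonen and Xue's classification of cuspidal character sheaves for classical symmetric pairs, and their explicit list of all character sheaves. An adjunction argument reduces non-cuspidality to linear algebra at a generic point of the support. A Hartogs lemma reduces the construction of the cuspidal sheaves to a computation on $\mathbb C^2$.

## 1. Introduction

Let $(G,K)$ be a complex symmetric pair, with $K=G^\theta$ and $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$. Identify $\mathfrak g_1^*$ with $\mathfrak g_1$ by the trace form. A *character sheaf* is a simple $K$-equivariant perverse sheaf $F$ on $\mathfrak g_1$ whose singular support $SS(F)$ consists of pairs $(x,y)$ with $y$ nilpotent. It is automatically conic, since $[x,y]=0$ then gives $\operatorname{tr}xy=0$. It is *cuspidal* if it is not a summand of the induction of a character sheaf from a proper $\theta$-stable parabolic. Summands are always taken up to shift.

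The classical pairs fall into two families.

* **Graded types.** Here $G=G(V)$ is $GL(V)$, $SO(V)$ or $Sp(V)$, where $V=V^+\oplus V^-$, and $\theta$ is conjugation by the operator $\gamma$ equal to $\pm1$ on $V^\pm$. In type AIII there is no form. In types BDI and CII, $V^+\perp V^-$. In types DIII and CI, both $V^\pm$ are Lagrangian.
* **Linear types.** These are AI $=(GL_r,O_r)$ and AII $=(GL_{2r},Sp_{2r})$. We also use A0 $=(GL_r\times GL_r,GL_r)$.

**Theorem A** ([VX, Theorem 1.1]). *A character sheaf for a classical pair is cuspidal if and only if it has full support and the pair is split modulo its centre. Thus, apart from the trivial case where $G=K$ is a torus, the cuspidal character sheaves are the full support character sheaves of split pairs and the constant sheaf for $(GL_2,GL_1\times GL_1)$.*

We also prove the full classification [VX, Theorems 6.2–6.4], stated as Theorem B in §6.

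### Previous proofs

The proof in [VX] constructs character sheaves and then counts them. It uses the nearby cycle theorem of [GVX], Trapa's classification of Richardson orbits, and components of Springer fibres. The count uses results of Ariki–Mathas and Geck on simple Hecke modules, and $q$-series identities of Stanton.

Liu, Tsai, Vilonen and Xue [LTVX, LVX] later determined the cuspidal sheaves without counting, as part of a theory for all cyclic gradings. They use Lusztig–Yun's spiral induction, a semi-orthogonal approximation argument, nearby cycles, and Lusztig's classification of cuspidal pairs. These are the two proofs I know.

### What is new

The theorems are those of Vilonen and Xue. The proof below uses none of the inputs just listed, and rests on two observations.

1. If a character sheaf is a summand of the induction of *any* complex, it is not cuspidal (Lemma 2). This can be tested at a generic point of its support, and gives Theorem A in §§2–4.
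2. For sheaves of full support, nilpotence of the singular support can be tested in codimension one on $\mathfrak g_1/\!/K$ (Lemma 6). This gives the Hecke algebras directly.

The first adapts Higman's criterion for relative projectivity [Hi]. The second is analogous to Losev's extension argument for the KZ functor [Lo]. The description of supports in §2 follows [Mi, LTVX], and Lemma 8 uses the row removal of Kraft and Procesi [KP]. The subspace $U$ of §3 in type BDI, and the parabolic and elementary bijection of §6, come from [VX]. No result of [VX] is assumed.

### Standard facts

Write $H_K=H\cap K$ and $\mathfrak h_i=\mathfrak h\cap\mathfrak g_i$. A *constituent* of a complex is a composition factor of its perverse cohomology. Sections 2 and 3 apply equally to $O(V)$ in place of $SO(V)$.

**(F1)** ([He]; see also [LTVX, §1].) A $\theta$-stable parabolic $P=LR$ is defined by a cocharacter of $K$ with centralizer $L$. Put $\mathfrak u=\operatorname{Lie}R$. A semisimple element of $\mathfrak p_1$ is $R_K$-conjugate to its image in $\mathfrak l_1$.

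The functor $\operatorname{Ind}$ pulls back from $\mathfrak l_1$ and pushes forward along the proper map $\pi:K\times^{P_K}\mathfrak p_1\to\mathfrak g_1$. It is transitive. Its left adjoint $\operatorname{Res}$ restricts to $\mathfrak p_1$ and takes the $!$-pushforward to $\mathfrak l_1$.

Fourier transform commutes with both functors. It matches character sheaves with irreducible equivariant local systems on nilpotent orbits. Hence the constituents of the induction or restriction of a character sheaf are character sheaves.

**(F2)** (Decomposition theorem [BBD, Mo].) The projective direct image of a semisimple perverse sheaf is a sum of shifted simple perverse sheaves.

**(F3)** ([KS, §5.4].) If $F$ is equivariant, $SS(F)$ consists of commuting pairs. Let $\Sigma$ be a submanifold transversal to the $K$-orbits. Restriction to $\Sigma$ preserves IC sheaves up to shift, and $SS(F|_\Sigma)$ consists of the restrictions of the covectors in $SS(F)$.

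**(F4)** ([GGM].) Let a local system on $\{uv\ne0\}\subset\mathbb C^2$ have monodromies $T_u,T_v$. Its IC sheaf has $T_0^*\mathbb C^2$ in its singular support if and only if $(T_u-1)(T_v-1)\neq0$. For a local system on a punctured axis, this happens if and only if its monodromy is nontrivial.

**(F5)** ([CM, Chapters 6 and 9].) In graded types, with $O(V)$ in type BDI, nilpotent orbits are classified by signed Young diagrams. The *rows* are the graded Jordan blocks, and the *sign* of a row is that of its kernel vector.

Write $V=\bigoplus J_a\otimes E_a$, with $J_a$ a block of length $a$. The reductive centralizer is a product of graded pairs on the $E_a$. They have the type of $G$, except that for even $a$ one exchanges BDI with CI and CII with DIII. The component group of the stabilizer in $K$ comes from the orthogonal factors.

Finally, $\dim Kn=\frac12\dim Gn$. If $n$ has column heights $c_i$ and $o$ odd rows, then
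$$\dim\mathfrak g^n=\sum c_i^2,\qquad \tfrac12\Big(\sum c_i^2-o\Big),\qquad \tfrac12\Big(\sum c_i^2+o\Big)\tag{1}$$
for $\mathfrak{gl}$, $\mathfrak{so}$, $\mathfrak{sp}$ respectively.

## 2. Two general lemmas

Let $x=s+n$ be a Jordan decomposition in $\mathfrak g_1$. Put
$$M=Z_G(s),\qquad \mathfrak z=\mathfrak g_1^M,\qquad \mathfrak z^\circ=\{s'\in\mathfrak z:Z_G(s')=M\}.$$
The *Jordan class* of $x$ is $K(\mathfrak z^\circ+n)$. There are finitely many classes. Near $x$, the space $\mathfrak m_1$ is a transversal and meets the class in $\mathfrak z+M_Kn$, so the class is smooth.

Nilpotent elements of $\mathfrak m_1$ are orthogonal to $\mathfrak z$. By (F3), a character sheaf is therefore locally constant along Jordan classes. So it has the form
$$F=\operatorname{IC}(S,\mathcal L),\qquad S=K(\mathfrak z^\circ+n).$$
For the same reason, its support is stable under translation by central elements of $\mathfrak g$ lying in $\mathfrak g_1$.

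The pair $(M,M_K)$ is a product of classical pairs. In linear types there is one factor of the same type for each eigenvalue. In graded types there is the factor $G(V_0)$, where $V_0=\ker s$, and one linear factor for each pair of eigenvalues $\pm a\ne0$. That factor has type A0 for AIII, AI for BDI and CI, and AII for CII and DIII. In the last two cases the form on the eigenspace $W_a$ of $s$ is $(v,\gamma w)$. We take $s$ generic in $\mathfrak z$, so that $\mathfrak z$ consists of the scalars in the linear factors.

Let $\phi$ be an irreducible equivariant local system on a nilpotent orbit $Kn$. In graded types, call $(n,\phi)$ *bi-orbital* if $\operatorname{IC}(Kn,\phi)$ is a character sheaf. In linear types use $\operatorname{IC}(\mathbb C+Kn,\phi)$ instead.

**Lemma 1 (slicing).** *Let $F=\operatorname{IC}(S,\mathcal L)$ be a character sheaf, let $c\in\mathfrak g_1$, and let $H\subset Z_G(c)$ be a $\theta$-stable reductive subgroup. Let $Z\subset\mathfrak h_1$ be a smooth $H_K$-stable subvariety of pure dimension $\dim S-\dim Kc$, with $c+Z\subset S$. Then $\operatorname{IC}(Z,\mathcal L|_{c+Z})$ has nilpotent singular support near $0\in\mathfrak h_1$.*

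*Proof.* The space $[\mathfrak g_0,c]$ is orthogonal to the nondegenerate space $\mathfrak h_1$, so it has a complement $N\supset\mathfrak h_1$. Near $c$, the space $c+N$ is a transversal. By dimension, $c+Z$ is open in the smooth variety $S\cap(c+N)$ there. Hence its IC sheaf is a summand of $F|_{c+N}$.

Let $(z,y)\in\mathfrak h_1^2$ lie in the singular support in question, with $z$ small. By (F3), $y$ agrees on $N$ with a nilpotent covector $y'$ commuting with $c+z$. But $y$ also commutes with $c+z$. So $y-y'$ is orthogonal to $N+[\mathfrak g_0,c+z]=\mathfrak g_1$, and $y=y'$. ∎

Take $c=s$, $H=M$ and $Z=(\mathfrak z^\circ-s)+M_Kn$. By conicity we obtain:

> $(*)$ If $\phi$ is an irreducible summand of $\mathcal L|_{s+M_Kn}$, then $(n,\phi)$ is bi-orbital on each factor of $M$.

Call $(n,\phi)$ *flat along $P$* if $n\in\mathfrak p_1$, the orbit of $n$ meets $n+\mathfrak u_1$ in a dense subset, and $\phi$ is constant on that subset.

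**Lemma 2 (splitting).** *Let $F,n,\phi$ be as in $(*)$, and let $P\subset G$ be defined by a cocharacter of $M_K$. Suppose that $(n,\phi)$, as a pair for $M$, is flat along $P\cap M$. Then $F$ is a summand of $\operatorname{Ind}F'$ for some constituent $F'$ of $\operatorname{Res}F$. In particular, $F$ is not cuspidal if $P$ is proper.*

*Proof.* We first show that $F$ is a summand of $\operatorname{Ind}A$ for some $A$, which need not be a character sheaf.

Let $n'$ be the image of $n$ in $\mathfrak l_1$. For $s'\in\mathfrak z^\circ$, conjugating semisimple parts to $s'$ gives
$$s'+n'+\mathfrak u_1\;\cong\;R_K\times^{R_K\cap M}\big(s'+n+(\mathfrak u_1\cap\mathfrak m)\big).$$
By flatness, $S$ is dense in this affine space. Since $R_K\cap M$ and $\mathfrak z^\circ$ are connected, $\mathcal L$ has a nonzero section on the intersection. The density alone gives
$$\overline S=\overline{K(\mathfrak z+n+\mathfrak u_1)}.\tag{2}$$

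Let $S'$ be a sufficiently small smooth $L_K$-stable dense open subset of $L_K(\mathfrak z^\circ+n')$. Consider the dominant map
$$p:Y=K\times^{P_K}\big(S\cap(S'+\mathfrak u_1)\big)\longrightarrow S.$$
The sections of $\mathcal L$ along the fibres over $S'$ form a nonzero local system $\mathcal L'$ on $S'$. Its pullback $\mathcal E$ to $Y$ is a subsystem of $p^*\mathcal L$.

A dominant map of smooth varieties has image of finite index on fundamental groups, so $p^*\mathcal L$ is semisimple. Thus $\mathcal E$ is a direct summand of it. The fibres over $S'$ are connected, so $\mathcal L'$ is semisimple too.

Put $A=\operatorname{IC}(S',\mathcal L')$. The complex $\operatorname{Ind}A$ is supported on $\overline S$, and its lowest cohomology sheaf over $S$ is $p_*\mathcal E$. The projection $p^*\mathcal L\to\mathcal E$ generically embeds $\mathcal L$ in $p_*\mathcal E$. By (F2), $F$ is a summand of $\operatorname{Ind}A$.

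By adjunction, the split injection $F\to\operatorname{Ind}A[i]$ factors through the unit $F\to\operatorname{Ind}\operatorname{Res}F$. Hence the unit splits. So $F$ is a constituent of $\operatorname{Ind}F'$ for some constituent $F'$ of $\operatorname{Res}F$. It is a summand by (F2), and $F'$ is a character sheaf by (F1). ∎

## 3. Bi-orbital pairs are flat

**Lemma 3.** *A bi-orbital pair of linear type either has $r=1$, or has type AI with $r=2$, $n\ne0$ and $\phi$ trivial. In the second case it is flat along the stabilizer of $\ker n$.*

*Proof.* Traceless elements of $\mathfrak g_1^n$ are conormal to the support, so they are nilpotent. Hence no nontrivial projector in $\mathfrak g_1$ commutes with $n$. So $n$ is one Jordan block, or two equal blocks in type AII. Its orbit is open in the nilpotent cone. Its stabilizer is $\{\pm1\}$ in type AI and is connected otherwise.

Suppose $r\ge2$. Choose a line $U\subset\ker n$; it is isotropic if there is a form. Define $P$ by a cocharacter of $K$ with weight $1$ on $U$, weight $-1$ on a dual line if there is a form, and weight $0$ on the rest. Then $n+\mathfrak u_1$ consists of nilpotent elements, so $Kn$ is dense in it.

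In type AI with $r=2$, the orbit is the union of the punctured axes in $\mathbb C^2$, with monodromy $\phi(-1)$. By (F4), $\phi$ is trivial, as claimed.

The pair is also flat along $P$ in all other cases. Only type AI with $r\geq3$ needs comment. There $\phi$ is pulled back from the regular orbit on $U^\perp/U\ne0$, whose stabilizer is again $\{\pm1\}$.

Lemma 2 now gives a character sheaf on $\mathfrak l_1$ that is a constituent of $\operatorname{Res}F$. It is supported on scalars plus nilpotents. But its support is stable under translation by the projector onto the zero weight space, which is central in $\mathfrak l$ and not scalar. This is a contradiction. ∎

Now consider graded types. Call a diagram *distinguished* if rows of equal length have equal signs, with one exception: in type CII an even length, and in type DIII an odd length, may occur exactly once with each sign. By (F5), this says that the reductive centralizer meets $\mathfrak g_1$ trivially.

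In a distinguished diagram of type BDI all rows are odd, and in type CI all are even. In these two types $\phi=\prod_a\det(E_a)^{e_a}$. We call $e_a\in\mathbb Z/2$ the *label* of the rows of length $a$. For $SO(V)$, labels are defined up to reversing all of them. In the other graded types $\phi$ is trivial.

**Lemma 4.** *A bi-orbital pair of graded type has a distinguished diagram. In types BDI and CI it also satisfies:*

> **(I)** *Rows of lengths $a+2$ and $a$ with opposite signs have equal labels. In type CI, rows of length $2$ have label $0$.*

*Proof.* The conormal space $\mathfrak g_1^n$ consists of nilpotent elements, which gives the first assertion.

For (I), include the last clause by allowing $a=0$, with $e_0=0$. By Clebsch–Gordan, the two rows can be realized as $J_{a+1}\otimes E$, with $n$ acting as $j\otimes1+1\otimes e$. Here $E$ is a plane of type CI and $e\ne0$ is nilpotent.

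Put $c=n-1\otimes e$. Its diagram replaces the lengths $(a+2,a)$ by $(a+1,a+1)$. Since $n$ has no row of length $a+1$, formula (1) gives $\dim Kn-\dim Kc=1$.

Apply Lemma 1 with $H=Sp(E)$ and $Z=\mathbb C^*e\subset\mathfrak h_1=\mathbb C^2$. The monodromy on $Z$ is $\phi(-1_E)=(-1)^{e_{a+2}+e_a}$. By (F4) it is trivial. ∎

Let $(n,\phi)$ satisfy the conclusions of Lemma 4, and let $\epsilon$ be the sign of a longest row. Define an isotropic subspace $U\subset\ker n\cap V^\epsilon$ as follows. In type AIII every subspace counts as isotropic.

1. If all rows have sign $\epsilon$, let $U$ be a maximal isotropic subspace of $\ker n$.
2. Otherwise let $b$ be the greatest length of a row of sign $-\epsilon$, and put $U=\ker n\cap\operatorname{im}n^{b-1}\cap V^\epsilon$.

Let $P$ be the stabilizer of $U$. It is proper if $n\ne0$. Let $n'$ be the operator induced on $V'=U^\perp/U$, or on $V'=V/U$ in type AIII.

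**Lemma 5.** *The orbit $P_Kn$ is open in $L_Kn'+\mathfrak u_1$, and $\phi|_{P_Kn}$ is pulled back from a local system $\phi'$ on $L_Kn'$. In particular, $(n,\phi)$ is flat along $P$.*

*Proof.* For openness we need $\mathfrak u_1\subset[\mathfrak p_0,n]$.

In case 1, let $y\in\mathfrak g_1$ be orthogonal to $[\mathfrak p_0,n]$. Then $[n,y]$ lies in $\mathfrak u_0$, so it kills $U$. Hence $yU\subset\ker n\cap V^{-\epsilon}=0$. So $y\in\mathfrak p_1=\mathfrak u_1^\perp$, as required.

In case 2, put $d=\dim U$. The shape of $n'$ is obtained from that of $n$ by deleting:

* one column of height $d$, in type AIII;
* columns $b$ and $b+1$, of heights $d+1$ and $d-1$, if the length $b$ occurs with both signs;
* columns $b+1$ and $b+2$, both of height $d$, otherwise.

In the second case $o$ rises by $2$ in type CII and falls by $2$ in type DIII. In the third it is unchanged. Each time, (1) gives
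$$\dim\mathfrak g^n=d^2+\dim\mathfrak g(V')^{n'}=\dim\mathfrak l^{n'}.$$
So the inclusion $[\mathfrak p,n]\subset[\mathfrak l,n']+\mathfrak u$ is an equality. Taking odd parts proves openness.

It remains to define $\phi'$ in types BDI and CI. In passing to $n'$, each row either is unchanged, or loses its two end boxes and changes sign, or is one of an even number of deleted rows of length $1$. Let the surviving rows keep their labels.

By (I), rows that now have the same length and sign have the same label, and any row of length $2$ that disappears had label $0$. The deleted rows of length $1$ contribute nothing, because the determinants on an isotropic subspace and on its dual cancel. So the labels define a product of determinants $\phi'$ that agrees with $\phi$ on the stabilizer of $n$ in $P_K$. ∎

## 4. Proof of Theorem A

Let $F$ be cuspidal, and take $s,n,\phi$ as in $(*)$. If $n\ne0$, Lemmas 3–5, applied to a factor of $M$, give a noncentral cocharacter along which $(n,\phi)$ is flat. This contradicts Lemma 2.

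So $n=0$. Then $(*)$ forces $\mathfrak m_1=\mathfrak z$, so $F$ has full support. The pair $(0,\phi)$ is now flat along every cocharacter of $M_K$. By Lemma 2, all these cocharacters are central in $G$. Thus the connected centralizer in $K$ of a generic element of $\mathfrak g_1$ is central, which means that the pair is split modulo its centre.

Conversely, suppose the pair is split modulo its centre, and a sheaf of full support is a summand of an induction from $P$. Then $\mathfrak p_1$ contains a generic semisimple element. By (F1), so does $\mathfrak l_1$. The cocharacter defining $P$ centralizes this element, so it is central and $P=G$.

Comparing ranks, the classical pairs that are split modulo the centre but not split are the tori $G=K$ and $(GL_2,GL_1\times GL_1)$. In the last case $K$ acts on $\mathfrak g_1=\mathbb C^2$ by $(u,v)\mapsto(cu,c^{-1}v)$, with connected kernel. So $T_u=T_v$ generates the equivariant fundamental group of $\{uv\neq0\}$. By (F4), the only full support character sheaf is the constant one. ∎

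## 5. The cuspidal sheaves explicitly

Put $A=\mathbb C[\mathfrak g_1]^K$, a normal domain.

**Lemma 6 (Hartogs).** *Let $F$ be a simple equivariant perverse sheaf of full support. Suppose $SS(F)$ is nilpotent over an open set $\Omega\subset\operatorname{Spec}A$ whose complement has codimension at least $2$. Then $F$ is a character sheaf.*

*Proof.* Let $\mathcal M$ be the global sections of the corresponding regular holonomic algebraic $D$-module. Its $A$-torsion is a proper equivariant $D$-submodule, hence zero. Choose a $K$-stable good filtration $\mathcal M_i$. For an irreducible representation $\xi$ of $K$, a superscript $\xi$ denotes the isotypic part.

Grade $B=\mathbb C[\mathfrak g_1\times\mathfrak g_1]^K$ by degree in the second variable, so that $B_0=A$. By Hilbert's finiteness theorem, $\operatorname{gr}\mathcal M^\xi$ is finite over $B$ and each $\mathcal M_i^\xi$ is finite over $A$.

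Suppose $[x,y]=0$ and $y$ is nilpotent. The cocharacter of a normal $\mathfrak{sl}_2$-triple for $y$ contracts $y$ and has nonnegative weights on $\mathfrak g^y$. It therefore takes $(x,y)$ and $(x,0)$ to the same limit. Hence $B_{>0}$ vanishes at $(x,y)$.

So $B_{>0}$ vanishes on $SS(F)$ over $\Omega$, and $\operatorname{gr}\mathcal M^\xi$ vanishes there in large degrees. Thus $\mathcal M^\xi$ and $\mathcal M_i^\xi$ agree over $\Omega$ for some $i$. Being torsion-free, $\mathcal M^\xi$ embeds in the reflexive hull of $\mathcal M_i^\xi$. So it is finite over $A$.

Consequently $\operatorname{gr}\mathcal M^\xi$ vanishes in large degrees everywhere. Finitely many isotypic parts generate $\operatorname{gr}\mathcal M$, so $B_{>0}$ vanishes on all of $SS(F)$. In particular, so does every homogeneous invariant of $y$ of positive degree. ∎

Consider types BDI and CI, with $G=O(V)$ or $Sp(V)$. Suppose $x$ acts on a $2m$-dimensional graded space $V_1$ with distinct nonzero eigenvalues. Then $x^2|_{V_1^-}$ has $m$ distinct nonzero eigenvalues. Each eigenline carries a nondegenerate quadratic form, namely $(v,v)$ in type BDI and $(xv,v)$ in type CI. These data recover $(V_1,x)$.

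So the stack $X_m$ of such pairs $(V_1,x)$ classifies $m$-element subsets of $\mathbb C^*$ with a quadratic line at each point. Its fundamental group is $\{\pm1\}^m\rtimes Br_m$. Here $Br_m$ is the braid group of type $B_m$, generated by half-twists $\sigma_i$ and a loop $t$ of one point around $0$. Define the Hecke algebra
$$\mathcal H_j^c=\mathbb C[Br_j]\big/\big((\sigma_i-1)^2,\ (t-1)(t+c)\big).$$

Decompose a local system on $X_m$ under $\{\pm1\}^m$, and call a point even or odd according to the action of its sign. An irreducible local system is then a number $j$, together with an irreducible local system on the configurations of $j$ even points $z_i$ and $m-j$ odd points $w_l$.

Let $\kappa$ be the rank one local system of the multivalued function $\prod(z_i-w_l)^{1/2}\prod_{l<l'}(w_l-w_{l'})$. Put
$$\Theta_m=\big\{\kappa\otimes(\rho_1\boxtimes\rho_2):\ 0\le j\le m,\ \rho_1\in\operatorname{Irr}\mathcal H_j^c,\ \rho_2\in\operatorname{Irr}\mathcal H_{m-j}^{c'}\big\},$$
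where $(c,c')=(-1,-1),\ (-1,1),\ (1,1)$ in types BI, CI, DI respectively.

**Proposition 7.** *Let $G=O(V)$ or $Sp(V)$ be split of rank $m$. For generic $x$ write $V=V_1\perp\ell$, where $\ell=\ker x$ is zero or a line in $V^+$. The full support character sheaves on which $O(\ell)$ acts trivially are exactly the $\operatorname{IC}(\rho)$ with $\rho\in\Theta_m$.*

*Proof.* By Lemma 6 and (F3), we need only test the transversals $\mathfrak m_1$ where two points collide or one point reaches $0$. Except at $0$ in type DI, the transversal is the product of the centre with a plane whose nilpotent cone is $uv=0$. The conormals to the axes are nilpotent. So by (F4) the exact condition is $(T_u-1)(T_v-1)=0$.

*Two points collide.* The plane consists of the self-adjoint operators $\left(\begin{smallmatrix}0&u\\v&0\end{smallmatrix}\right)$, written in an isotropic basis. For $u=1$, the unit eigenvectors are $(1,\zeta)/\sqrt{2\zeta}$ with $\zeta^2=v$. A loop around $v=0$ exchanges them, and its square negates both. The loop around $u=0$ differs from it by $-1\in SO_2$.

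So the two monodromies are $\sigma\varepsilon_1$ and $\sigma\varepsilon_2$, where $\varepsilon_1,\varepsilon_2$ are the signs at the two points. The condition becomes
$$\sigma^2-\sigma(\varepsilon_1+\varepsilon_2)+1=0.$$
After removing $\kappa$, this says $(\sigma-1)^2=0$ for points of equal parity and $\sigma^2=1$ for points of opposite parity. The second relation means that the local system extends across $z_i=w_l$, so it comes from $Br_j\times Br_{m-j}$.

*One point reaches $0$.*

* In type BI, the eigenline is constant along both loops. So $T_u=T_v=t$, and the condition is $(t-1)^2=0$.
* In type CI, the form on the eigenline is $u$. So the loops are $t\varepsilon$ and $t$. The condition is $(t-1)^2=0$ for even points and $t^2=1$ for odd points.
* In type DI, the transversal is a Cartan subspace, with coordinate $\sqrt z$ at the vanishing point. It has no nonzero nilpotent covectors, so the sheaf must be smooth. The condition is $t^2=1$.

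These are the relations defining $\Theta_m$. ∎

## 6. All character sheaves

Let $\mu$ be a distinguished diagram. In each stratum below, $x$ has diagram $\mu$ on its generalized kernel $V_0$.

In types AIII, CII and DIII, let $S_{k,\mu}$ consist of the $x$ with $k$ pairs of nonzero eigenvalues, each of minimal multiplicity. That multiplicity is $1$ in type AIII and $2$ otherwise.

In types BDI and CI, let $S_{m,k,\mu}$ consist of the $x$ for which $V=V_1\perp V_2\perp V_0$ as follows. On $V_1$ there are $m$ pairs of simple nonzero eigenvalues. On $V_2$ there are $k$ further pairs of nonzero eigenvalues, each eigenvalue having one Jordan block of size $2$. If $\dim V$ is odd, name the signs so that $\dim V_0^+$ is odd.

For $O(V)$ and $Sp(V)$, Witt's theorem shows that $[S_{m,k,\mu}/K]$ is the product of the stacks attached to the three summands. The first of these is $X_m$.

In all types, a representation $\tau$ of the symmetric group $\mathfrak S_k$ gives a local system, through the permutation of the $k$ pairs.

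The *middle sign* of an odd row is the sign of its middle vector. In type CI, call $(\mu,\phi)$ *admissible* if all labels are $0$. In type BDI, call it admissible if it satisfies (I) and:

> **(II)** With the rows numbered from the shortest, rows $2i-1$ and $2i$ have the same middle sign and the same label.

**Theorem B.**

(a) *In types AIII, CII and DIII, the character sheaves are the $\operatorname{IC}(S_{k,\mu},\tau)$, with $\mu$ distinguished and $\tau\in\operatorname{Irr}\mathfrak S_k$.*

(b) *In types BDI and CI, they are the sheaves*
$$\operatorname{IC}(S_{m,k,\mu},\ \rho\boxtimes\tau\boxtimes\phi),\qquad\rho\in\Theta_m,\quad\tau\in\operatorname{Irr}\mathfrak S_k,$$
*where $(\mu,\phi)$ is admissible and its longest row has label $0$. For $SO(V)$ with $\mu=\emptyset$, take the simple summands of these sheaves.*

### Proof of (a)

By $(*)$ and Lemmas 3 and 4, a character sheaf has the form $F=\operatorname{IC}(S_{k,\mu},\mathcal L)$.

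The Levi subgroups here are products of pairs of types AIII, CII and DIII. By Theorem A their cuspidal sheaves are constant. By transitivity, $F$ is a summand of $\pi_*\mathbb C$ for some $P$.

The fibre $\pi^{-1}(x)$ consists of the $x$-stable graded isotropic flags of a fixed type. It does not change as $x$ moves in $\mathfrak z^\circ+n$. So the monodromy on its cohomology factors through the component group of the stabilizer of $(\mathfrak z,n)$ in $K$, which is $\{\pm1\}^k\rtimes\mathfrak S_k$.

The sign change $a\mapsto-a$ is realized by $\gamma$ on $W_a\oplus W_{-a}$ (by $\sqrt{-1}\,\gamma$ in type DIII) and the identity elsewhere. This element fixes every flag in the fibre. Hence $\mathcal L\in\operatorname{Irr}\mathfrak S_k$.

By (F1) and (F5), there are as many character sheaves as signed diagrams. From a diagram, remove as many groups of rows $a_+a_-$ as possible in type AIII, or $a_+a_+a_-a_-$ in the other two types. What remains is a distinguished diagram $\mu$, and the removed lengths $a$ form a partition of $k$. This is a bijection from diagrams to the list in (a). So every listed sheaf occurs. ∎

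### The nilpotent part in types BDI and CI

From now on $G=O(V)$ or $Sp(V)$.

**Lemma 8.** *Every bi-orbital pair is admissible.*

*Proof.* We first claim that if $\dim V$ is even, then $-1$ lies in $K^\circ$ and acts trivially on $F=\operatorname{IC}(Kn,\phi)$. For $V\ne0$, the subspace $U$ of §3 is nonzero. By Lemmas 2 and 5, $F$ is a summand of $\operatorname{Ind}F'$ for a constituent $F'$ of $\operatorname{Res}F$. This $F'$ is a character sheaf of nilpotent support for $GL(U)\times G(V')$. Since $GL(U)$ is connected, the claim follows by induction on $\dim V$.

Now write $V=V_{\rm long}\perp V_{\rm short}$ and $n=c+z$, where $z$ consists of the $2i$ shortest rows. Then
$$\mathfrak g=\mathfrak g(V_{\rm long})\oplus\mathfrak g(V_{\rm short})\oplus\operatorname{Hom}(V_{\rm short},V_{\rm long}).$$
In the last summand, the centralizers of $n$ and of $c$ both have dimension $\dim V_{\rm short}$ times the number of long rows. So $\dim Kn-\dim Kc=\dim H_Kz$ for $H=G(V_{\rm short})$. By Lemma 1, the $2i$ shortest rows, with their labels, form a bi-orbital pair.

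By the claim, their labels have sum $0$. In type BDI the claim also says that both $\dim V_{\rm short}^\pm$ are even. An odd row has odd dimension exactly in its middle sign. Letting $i$ vary gives (II).

In type CI every row is even, so the argument applies to any number of shortest rows. Hence all labels vanish. ∎

**Lemma 9.** *An admissible pair is flat along the stabilizer $Q$ of some complete graded isotropic flag.*

*Proof.* We check that the pair $(n',\phi')$ of Lemma 5 is again admissible. Shortening a row preserves its middle sign and label. The order of the rows is preserved, and in type BDI an even number of shortest rows disappear. So (II) persists.

In case 2, all rows of $n'$ of length at least $b$ have sign $-\epsilon$, and the shorter rows are unchanged. So $n'$ is distinguished and satisfies (I).

In case 1, all rows of $n'$ have sign $-\epsilon$, except possibly one surviving row of length $1$. By (II), the next longer row of $n$, if there is one, has the same middle sign and label as this survivor. It also has the same sign, so its length is at least $5$. Again $n'$ is distinguished and satisfies (I).

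Now induct on $\dim V$, the case $\dim V\le1$ being trivial. Combine a complete flag in $U$ with the flag for $n'$. Then $\mathfrak q_1=\mathfrak q_1'+\mathfrak u_1$. By Lemma 5, $Kn$ is dense in $\mathfrak q_1$ and $\phi$ is constant on the intersection. ∎

### Proof of (b)

The character sheaves for $SO(V)$ are the simple summands of the restrictions of those for $O(V)$. So it suffices to prove that, for $O(V)$ and $Sp(V)$, the character sheaves are the listed ones and their twists by $\det$. In type BDI this twist reverses all labels.

Fix an admissible $(\mu,\phi)$ whose longest row has label $0$. Then $\phi(-1)=1$. Let $x=s+n\in S=S_{m,k,\mu}$.

Take the flag of Lemma 9 in $V_0$. Extend it by adding, one at a time, the $k$ planes spanned by the eigenvectors of a pair of eigenvalues in $V_2$. Its stabilizer $P$ is defined by a cocharacter of $M_K$, and
$$L=GL_1^d\times GL_2^k\times G(V_1\perp\ell),\qquad d=\lfloor\tfrac12\dim V_0\rfloor,\quad\dim\ell\le1.$$
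Each $GL_2$ has fixed group $GL_1\times GL_1$, and the last factor is split.

Extend $\phi$ trivially over $V_2$. By Lemmas 3 and 9, $(n,\phi)$ is flat along $P\cap M$. Since $n\in\mathfrak u_1$ and $L_K\mathfrak z$ is dense in $\mathfrak l_1$, equation (2) gives $K\mathfrak p_1=\overline S$.

We compute $\pi^{-1}(x)$. An odd operator vanishes on a graded line. So the first $d$ steps of any flag in the fibre form a complete graded isotropic flag in $V_0$. Let $\mathcal B$ be the variety of $x$-stable flags of that type in $V_0$.

The space $V_1$ has no nonzero $x$-stable graded isotropic subspace. Each of the $k$ blocks of $V_2$ has exactly one, its plane of eigenvectors. Thus
$$\pi^{-1}(x)=\mathcal B\times\{\text{orderings of the $k$ planes}\}.$$
At every point of this fibre, the image of $x$ in $\mathfrak l_1$ is regular semisimple, and its last component is $x|_{V_1}$.

For $\rho\in\Theta_m$, let $F_\rho=\mathbb C\boxtimes\operatorname{IC}(\rho)$. It is a character sheaf on $\mathfrak l_1$ by Proposition 7. The description of the fibre gives
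$$\bigoplus_i\mathcal H^i(\operatorname{Ind}F_\rho)\big|_S=\rho\boxtimes\mathbb C[\mathfrak S_k]\boxtimes H^*(\mathcal B).\tag{3}$$

*The listed sheaves occur.* The group $Q_K$ is generated by its identity component and $-1$. So the constant section of $\phi$ given by Lemma 9 is $Q_K$-invariant, and $\phi$ occurs in $H^0(\mathcal B)$. Since $\operatorname{Ind}F_\rho$ is supported on $\overline S$, (3) and (F2) show that every $\operatorname{IC}(S,\rho\boxtimes\tau\boxtimes\phi)$ is a summand of it. So it is a character sheaf.

*There are no others.* Let $F=\operatorname{IC}(S,\mathcal L)$ be a character sheaf. By $(*)$ and Lemmas 3 and 8, $S=S_{m,k,\mu}$ and the factor $\phi$ of $\mathcal L$ on $V_0$ is admissible. After twisting by $\det$, we may assume that its longest row has label $0$.

By Lemmas 2, 3 and 9, $F$ is a summand of $\operatorname{Ind}F'$, for the above $P$ and some character sheaf $F'$. By the fibre computation, the support of $F'$ contains a regular semisimple element, so it is all of $\mathfrak l_1$.

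The element $-1_{V_0}$ fixes every flag in the fibre and acts on $F'$ through $-1_\ell$. It acts trivially on $\mathcal L$, so $O(\ell)$ acts trivially on $F'$. By Proposition 7 and the $GL_2$ case in §4, $F'=F_\rho$ for some $\rho\in\Theta_m$. Now (3) gives $\mathcal L=\rho\boxtimes\tau\boxtimes\phi$. ∎

### Comparison with the notation of [VX]

Our $\Theta_m$ is their $\Theta_m^B$, $\Theta_m^C$ or $\Theta_m^D$, up to the normalization of the braid group action. Our admissible labels form their set $\Pi_{\mathcal O_\mu}$.

For $SO(V)$ and $\mu=\emptyset$, one restricts to braids with an even number of letters $t$. This replaces $\mathcal H_j^1\otimes\mathcal H_{m-j}^1$ by a product of type D Hecke algebras, extended by $t\otimes t$ when $0<j<m$, and gives their $\Theta_m^{D,0}$. If also $m=0$, the stratum splits into their two strata I and II.

Our diagrams $\mu$ are those listed explicitly in [VX, Proposition 4.1] and used in their count. For odd $\dim V$, their condition on the longest row should be read as one on its middle sign, and is then automatic.

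In type CII their list is larger than the set of Richardson orbits of $\theta$-stable Borel subgroups, with which they identify it. For example, it contains $3_+^2\,2_+2_-\,1_+^2$, the orbit of rank $3$ maps $\mathbb C^4\to\mathbb C^8$ with isotropic image. If all maps in $\mathfrak b_1$ have isotropic image, then $\mathfrak b_1$ consists of all maps into a fixed Lagrangian, and these have generic rank $4$. Theorem B(a) confirms their classification with the explicit list.
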